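\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Exam}[Teo]{Example}
\newtheorem{remark}[Teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tord}{tord}
\DeclareMathOperator{\itord}{itord}

\begin{document}

\title[Abnormal zones in arbitrary o-minimal structures]{Abnormal zones of surface germs in arbitrary o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lipschitz geometry, Surface singularities, Pancake decomposition}
\subjclass{51F30, 14P10, 03C64}

\begin{abstract}
Gabrielov and Souza proved that the abnormal arcs of a surface germ definable in a polynomially bounded o-minimal structure form finitely many zones of three types. We describe these zones in every o-minimal structure over the reals. Exactly one more type appears, and it appears if and only if the structure is not polynomially bounded. We determine all possible sizes of the new zones. We also show that the number of maximal abnormal zones is at most the number of pancakes minus the Euler characteristic of the link, and that this bound is optimal for every link and every number of pancakes. For germs with unbranched link we obtain an exact formula for the minimal number of pancakes.
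\end{abstract}

\maketitle

\section{Introduction}

This paper studies where, and at which scales, a real surface germ fails to be Lipschitz normally embedded. The germs are definable in an o-minimal structure, and no growth condition is imposed on that structure.

A germ is normally embedded when its inner and outer metrics are equivalent. Every definable germ can be cut into finitely many normally embedded pieces, called pancakes \cite{K,KO,BM}, but this decomposition is far from unique. Gabrielov and Souza \cite{GS} found a canonical substitute. They call an arc abnormal if it separates two normally embedded H\"older triangles whose union is not normally embedded. Their main theorem \cite[Section 5]{GS} says that, in a polynomially bounded structure, the abnormal arcs form finitely many maximal zones. Each of them is a circular snake, the set of generic arcs of a snake, or a closed complete zone inside a non-snake bubble.

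Costa, Medeiros and Souza \cite{CMS} later developed the theory of circular snakes. Medeiros, da Silva and Souza \cite{MSS} gave algorithms that decompose snakes and circular snakes into the least number of pancakes, and showed that their method fails for general H\"older triangles. These papers assume polynomial boundedness too. The assumption enters through the pizza decomposition of \cite{BFGG}, on which the proof in \cite{GS} is based.

The present paper removes this assumption, and replaces finiteness of the number of zones by an optimal bound. The theorem of \cite{GS} does not extend as it stands: whenever the exponential function is definable there is a fourth type of zone. We prove that there are no others.

In Section \ref{sec:basic} we adapt the definitions of \cite{GS} to an arbitrary structure. Following Valette \cite{V}, we regard the set of arcs of a germ as a curve over a field of germs of functions.

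In Section \ref{sec:cores} we find the minimal obstructions to normal embedding on this curve, which we call cusps, hairpins and loops. This takes the place of the pizza decomposition. In Section \ref{sec:pancakes} we compare these obstructions with pancake decompositions.

Section \ref{sec:main} contains the main result, Theorem \ref{main}. It lists the four types of maximal abnormal zones and determines the possible sizes of zones of the last two types. It shows that the trichotomy of \cite{GS} characterizes polynomially bounded structures. It also gives the inequality
\[
a(X)+s(X)\le p(X)-\chi(X),
\]
where $a(X)$ is the number of maximal abnormal zones, $s(X)$ the number of cusps, $p(X)$ the least number of pancakes and $\chi(X)$ the Euler characteristic of the link. Equality is attained for every link and every value of $p(X)$. Corollary \ref{formula} refines the inequality to an exact formula for $p(X)$ when the link has no branch points. For H\"older triangles and isolated singularities, this reduces the problem of minimal pancake decompositions to the case of snakes and circular snakes. Example \ref{chromatic} shows that there is no such formula for branched links.

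In Section \ref{sec:special} we treat two special classes of germs. In $\R_{\exp}$ and $\R_{\mathrm{an},\exp}$ the sizes of the new zones are given by finite towers of exponentials. An algebraic surface of degree $d$ in $\R^3$ has at most $2d^2$ maximal abnormal zones at a point, and for even $d$ it can have $d(d-2)$ or more. Thus the order $d^2$ is optimal; we do not determine the best constant.

\section{Surface germs and their Valette links: basic definitions}\label{sec:basic}

We fix an o-minimal expansion $\cR$ of the real field. Subsets of $\R^n$ are definable germs at the origin. We write $\N=\{1,2,\dots\}$.

\subsection{The field of germs}

Let $K$ be the ordered field of germs at $0^+$ of definable functions of a variable $t$. It is an elementary extension of $\cR$, and its definable sets are the germs of definable families indexed by $t$ (see \cite[Section 5]{DMM}). In particular, the monotonicity theorem and the mean value theorem hold over $K$, and nonempty bounded definable subsets of $K$ have suprema.

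Let $\cO\subset K$ be the ring of \emph{finite} (that is, bounded) germs, $\fm$ its ideal of \emph{infinitesimal} germs, and $\st\colon\cO\to\R$ the limit as $t\to0$. We write $a\preceq b$ if $a\in b\cO$, $a\prec b$ if $a\in b\fm$, and $a\asymp b$ if $a\preceq b\preceq a$. Let $v\colon K\to\Gamma\cup\{\infty\}$ be the valuation with ring $\cO$. If $\cR$ is polynomially bounded, then $\Gamma$ is its field of exponents and $v(t^\beta)=\beta$. Otherwise the exponential function is definable in $\cR$. Both facts are due to Miller \cite{Mi1}.

\begin{Lem}\label{overspill}
A definable subset of $K$ containing all large natural numbers contains an interval $[u_0,u_1]$ with $u_0$ real and $u_1$ infinite.
\end{Lem}
\begin{proof}
The set is a finite union of points and intervals, and one of the intervals contains infinitely many natural numbers.
\end{proof}

\begin{Def}\label{def:admissible}
A \emph{module} is an $\cO$-submodule of $K$, or equivalently a convex additive subgroup. It is \emph{principal} if it equals $b\cO$ for some $b\in K$. A module $I$ is \emph{admissible} if there is a definable nondecreasing function $\phi\colon K_{\ge1}\to K_{\ge0}$ such that
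\begin{equation}\label{eq:admissible}
I=\{r\in K: |r|\le\phi(N)\text{ for some }N\in\N\}.
\end{equation}
\end{Def}

Principal modules are admissible, with $\phi(u)=|b|u$.

\begin{Lem}\label{modules}
\emph{(1)} If $I$ is admissible and $r\notin I$, then there is $r'\notin I$ with $r'\prec r$.

\emph{(2)} If $I$ is admissible and not principal, then $v(I)$ has no infimum in $\Gamma$.

\emph{(3)} All admissible modules are principal if, and only if, $\cR$ is polynomially bounded.
\end{Lem}
\begin{proof}
We first show that $b\fm$ is not admissible for $b>0$. Otherwise $N\phi(N)\le b$ for all $N\in\N$, so $u\phi(u)\le b$ for some infinite $u$ by Lemma \ref{overspill}. Then $2b/u\in b\fm$ exceeds every $\phi(N)$, a contradiction.

This gives (1), since $r\notin I$ implies $I\subset r\fm$. It also gives (2), since $\inf v(I)=v(b)$ implies $I=b\cO$ or $I=b\fm$.

(3) In a polynomially bounded structure, the germs in a definable family with real parameters have only finitely many different exponents \cite[Proposition 5.2]{Mi2}. Hence $v(\phi(N))$ takes finitely many values, and $I$ is principal. In any other structure $\phi(u)=t^{1+1/u}$ is definable. As $\phi(N)\prec\phi(N+1)$, it defines a non-principal module.
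\end{proof}

\subsection{Triangles, zones and snakes}

A \emph{surface germ} $X\subset\R^n$ is a closed germ of dimension two. Its \emph{Valette link} $V(X)$ is the set of arcs in $X$ parameterized by the distance to the origin. Thus
\[
V(X)=\{\gamma\in X(K):|\gamma|=t\}\subset K^n .
\]
This set is definably homeomorphic to a finite graph, the link of $X$, whose Euler characteristic we denote by $\chi(X)$. Closed subgerms of $X$ correspond to closed definable subsets of $V(X)$. Paths and connectedness in $V(X)$ are always meant in the definable sense.

We measure lengths in the $\ell^1$-norm $\|\cdot\|$. A definable path consists of finitely many pieces on which all coordinates are monotone, and the length of such a piece is the norm of its chord. So the length of a path is an element of $K$, comparable to its diameter. In particular, paths in $V(X)$ have length $\preceq t$.

Put $\tord(\gamma,\gamma')=v(\|\gamma-\gamma'\|)$. Let $\itord(\gamma,\gamma')$ be the valuation of the length of a shortest path from $\gamma$ to $\gamma'$ in $V(X)$, or $v(t)$ if there is no path. By \cite{S}, this is the usual inner tangency order.

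We use the link criterion of Mendes and Sampaio \cite{MS}, proved for all o-minimal structures by Nguyen \cite{Ng}: a closed germ with connected link is normally embedded if, and only if, its intersections with small spheres about the origin are normally embedded with a common constant. By Lemma \ref{overspill}, this means that $\tord=\itord$ on its Valette link.

The following definitions are those of \cite{GS}, with exponents in $\Gamma$.

\begin{Def}
A \emph{H\"older triangle}, or simply a \emph{triangle}, is a surface germ $T$ whose link is a segment. It is a \emph{$\beta$-triangle} if the length of $V(T)$ has valuation $\beta$. An arc of a $\beta$-triangle is \emph{generic} if it cuts it into two $\beta$-triangles, and $G(T)$ is the set of generic arcs. A \emph{horn} is a surface germ whose link is a circle.

An arc $\gamma$ of $X$ is \emph{Lipschitz non-singular} if some normally embedded triangle $T\subset X$ has $\gamma$ as an interior arc and $V(T)$ is a neighborhood of $\gamma$ in $V(X)$. Otherwise it is \emph{Lipschitz singular}. A triangle in $X$ is \emph{non-singular} if none of its interior arcs is Lipschitz singular in $X$.
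\end{Def}

For polynomially bounded $\cR$ this notion of a triangle is the usual one, by Birbrair's inner classification \cite{B1,B2}.

\begin{Def}\label{def:abnormal}
A Lipschitz non-singular arc $\gamma$ of $X$ is \emph{abnormal} if $\gamma=T\cap T'$ for two non-singular normally embedded triangles $T,T'\subset X$ whose union is not normally embedded. Otherwise it is \emph{normal}.

A \emph{snake} is a non-singular triangle whose abnormal arcs are exactly its generic arcs. A \emph{circular snake} is a horn all of whose arcs are abnormal. A \emph{$\beta$-bubble} is a non-singular $\beta$-triangle which is cut by some arc into two normally embedded triangles, and whose boundary arcs have tangency order greater than $\beta$.
\end{Def}

The requirement that $T$ and $T'$ be non-singular is a correction to \cite{GS} pointed out in \cite[Section 2]{CMS}.

\begin{Def}
A \emph{zone} is a nonempty set $Z\subset V(X)$ in which any two distinct arcs bound a non-singular triangle $T$ with $V(T)\subset Z$. It is \emph{normally embedded} if $T$ can always be chosen normally embedded, and \emph{abnormal} or \emph{normal} if all its arcs are so. The \emph{order} of $Z$ is the infimum of $\tord(\gamma,\gamma')$ over $\gamma,\gamma'\in Z$, when this infimum exists. A zone of order $\beta$ is \emph{closed perfect} if each of its arcs is generic in a $\beta$-triangle $T$ with $V(T)\subset Z$.

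For a module $I$, we say that $Z$ is \emph{$I$-complete} if, for every $\gamma\in Z$,
\[
Z=\{\gamma'\in V(X):\itord(\gamma,\gamma')\in v(I)\}.
\]
\end{Def}

The closed $\beta$-complete zones of \cite{GS} correspond to $I=t^\beta\cO$.

\begin{Def}
A \emph{pancake decomposition} of $X$ is a finite cover by closed normally embedded germs $P_i$ with connected links, such that $\dim(P_i\cap P_j)<\min(\dim P_i,\dim P_j)$ for $i\ne j$. We denote by $p(X)$ the least number of pancakes $P_i$ in such a decomposition.
\end{Def}

\subsection{Edges and detours}

A \emph{vertex} is a point of $V(X)$ with no neighborhood homeomorphic to an open interval. Vertices are Lipschitz singular arcs. They cut $V(X)$ into finitely many \emph{edges}, and a component without vertices is a \emph{circular edge}.

We parameterize an edge of length $L$ by arc length, $c\colon E\to K^n$. Here $E=[0,L]$, unless the edge is circular, in which case $E=L\cO$ and $c$ has period $L$. An \emph{interval} is a set $J=[x,y]\subset E$ with $x<y$, and $|J|=y-x$. The map $c$ is definable on each interval, and $\|c(x)-c(y)\|\le|x-y|$. We fix a set of \emph{break points}, finite in each interval, cutting $E$ into intervals on which all coordinates of $c$ are monotone. Between consecutive break points $c$ is an isometry.

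For any $x<y$ in $K$ we put
\[
G[x,y]=\{z: x<z<y,\ z-x\asymp y-z\}.
\]
If $J$ parameterizes a triangle, then $G(J)$ parameterizes its generic arcs.

\begin{Def}
An interval $[x,y]$ is a \emph{detour} if $\|c(x)-c(y)\|\prec y-x$. An interval is \emph{tight} if it contains no detour. A detour $[x,y]$ is \emph{split at} $z$ if $x<z<y$ and both $[x,z]$ and $[z,y]$ are tight.
\end{Def}

By Lemma \ref{overspill}, $J$ is tight if, and only if, there is $N\in\N$ with $|x-y|\le N\|c(x)-c(y)\|$ for all $x,y\in J$. By the link criterion, this means that $c$ maps $J$ injectively onto the Valette link of a normally embedded triangle. So an interior point of $E$ gives a Lipschitz non-singular arc exactly when it is interior to a tight interval. We call $z\in E$ non-singular, normal or abnormal if $c(z)$ is so. Maximal abnormal zones are the images of the maximal convex sets of abnormal points, and likewise for normal zones.

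\begin{Lem}\label{detours}
\emph{(1)} Moving the endpoints of a detour $J$ inside $E$ by amounts $\prec|J|$ gives a detour $J'$ with $G(J')=G(J)$.

\emph{(2)} If $[x_0,z]$ and $[z,y_0]$ are tight, then every detour $J\subset[x_0,y_0]$ is split at $z$, and $z\in G(J)$.

\emph{(3)} A non-singular point $z$ is abnormal if, and only if, some detour is split at $z$.
\end{Lem}
\begin{proof}
Item (1) holds because $c$ is $1$-Lipschitz.

(2) This is the argument of \cite[Lemma 2.14]{GS}. Clearly $J=[x,y]$ is split at $z$. We have $\|c(x)-c(z)\|\asymp z-x$ and $\|c(y)-c(z)\|\asymp y-z$. The larger of these norms is $\asymp|J|$ and their difference is $\prec|J|$. Hence both are $\asymp|J|$.

(3) The triangles in Definition \ref{def:abnormal} are parameterized by tight intervals $[x,z]$ and $[z,y]$ whose union is not tight. By (2), some detour is split at $z$. Conversely, a detour $[x,y]$ split at $z$ provides such triangles if $y-x<L$. If $y-x\ge L$, then $[x,x+L]$ is a detour, since either it equals $[x,y]$ or the edge is circular. By (1) and (2) we may replace $y$ by $x+L-\epsilon$, where $0<\epsilon\prec L$.
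\end{proof}

\section{Cusps, hairpins and loops}\label{sec:cores}

In this section we work on a fixed edge $c\colon E\to K^n$ of $V(X)$. We show that every failure of tightness comes from one of three local configurations, and then describe the zones they generate.

\subsection{Cores}

\begin{Def}\label{def:core}
Let $z\in E$ and let $I$ be a module. Suppose that, for some positive $\rho\notin I$,
\begin{enumerate}
\item[(a)] $[z-\rho,z]$ and $[z,z+\rho]$ are tight intervals;
\item[(b)] for $0<r\le\rho$, the interval $[z-r,z+r]$ is tight if, and only if, $r\in I$.
\end{enumerate}
Then the set $z+I$ is a \emph{cusp} if $I=0$, and a \emph{hairpin} with module $I$ otherwise.

A \emph{loop} is a detour $J$ such that $|J|-|J'|\prec|J|$ for every detour $J'\subset J$. A \emph{core} is a cusp, a hairpin, or the set $G(J)$ for a loop $J$. We use the same names for the images of these sets in $V(X)$.
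\end{Def}

Cusps are exactly the Lipschitz singular arcs which are not vertices.

\begin{Prop}\label{existence}
If a detour $J_0$ is split at $z$, then $z$ belongs to a core contained in the interior of $J_0$.
\end{Prop}
\begin{proof}
Let $S$ be the set of lengths of the detours in $J_0$. By Lemma \ref{detours}(2), $z\in G(J)$ for each such detour $J$.

\emph{Case 1: for each $s\in S$ there is $s'\in S$ with $s'\prec s$.} Put
\[
I=\{r\in K:r\prec s\text{ for all }s\in S\},
\]
and let $\rho$ be the distance from $z$ to the nearer endpoint of $J_0$. Then $\rho\asymp|J_0|$, so $\rho\notin I$, and (a) holds. Let $0<r\le\rho$. If $r\in I$, then $[z-r,z+r]$ is too short to contain a detour. If $r\notin I$, then some detour in $J_0$ has length $\prec r$. It contains $z$, so it lies in $[z-r,z+r]$. Thus (b) holds, and $z+I$ is the required core.

\emph{Case 2: there is $b\in S$ with $b\preceq s$ for all $s\in S$.} Consider the real number
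\[
\sigma=\inf\{\st(s/b):s\in S,\ s\preceq b\}.
\]
For each $u\in\N$ there is an interval $[x,y]\subset J_0$ such that
\[
y-x\le(\sigma+1/u)\,b,\qquad \|c(x)-c(y)\|\le (y-x)/u .
\]
This is a definable condition on $u$, so it holds for some infinite $u$ by Lemma \ref{overspill}. We obtain a detour $J\subset J_0$ with $|J|\asymp b$ and $\st(|J|/b)=\sigma$. Every detour $J'\subset J$ has $\st(|J'|/b)\ge\sigma$, so $|J|-|J'|\prec|J|$. Thus $J$ is a loop, and $z\in G(J)$.
\end{proof}

\begin{Cor}\label{criterion}
An interval is tight if, and only if, its interior contains no core. In particular, every core contains a break point.
\end{Cor}
\begin{proof}
Suppose that the interior of $[x,y]$ contains a cusp or a hairpin $z+I$. Then $\min(z-x,y-z,\rho)\notin I$, so $[x,y]$ is not tight by (b). If it contains $G(J)$ for a loop $J$, then $J\cap[x,y]$ is a detour by Lemma \ref{detours}(1).

Conversely, suppose that $[x,y]$ is not tight. Let $x=w_0<\dots<w_m=y$ be its subdivision by break points, and take the largest $k$ such that $[w_0,w_k]$ is tight. Then $1\le k<m$, and $[w_0,w_{k+1}]$ contains a detour split at $w_k$. Now apply Proposition \ref{existence}.

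Finally, a core without break points would lie in the interior of a tight interval, since cores are convex.
\end{proof}

\subsection{Hairpins}

\begin{Lem}\label{hairpin}
Let $H=z+I$ be a hairpin. Then:
\begin{enumerate}
\item the module $I$ is admissible, and $t\notin I$;
\item $c(H)$ is a normally embedded, $I$-complete, maximal abnormal zone;
\item there is $\eta_0\in\Gamma\setminus v(I)$ such that, for every $\eta\ge\eta_0$ outside $v(I)$, the zone $c(H)$ is contained in the Valette link of an $\eta$-bubble which is not a snake.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) For $u\ge1$, let $\phi(u)$ be the supremum of the $r\in[0,\rho]$ such that
\[
|x-y|\le u\,\|c(x)-c(y)\|\quad\text{whenever } |x-z|\le r \text{ and } |y-z|\le r.
\]
This function is definable and nondecreasing. By (b), each positive $r\in I$ is at most $\phi(N)$ for some $N$, and $\phi(N)/2\in I$ for all $N$. This gives \eqref{eq:admissible}. Since $\rho\preceq t$, we have $t\notin I$.

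(2) By (a), (b) and Lemma \ref{detours}(2), every detour $[x,y]\subset[z-\rho,z+\rho]$ satisfies
\begin{equation}\label{eq:straddle}
x<z<y,\qquad z-x\asymp y-z\notin I.
\end{equation}
Such detours exist, and by \eqref{eq:straddle} they are split at every point of $H$. All intervals in $H$ are tight, and $H$ has no endpoints. So $c(H)$ is a normally embedded abnormal zone. A path in $V(X)$ which starts in $c(H)$ and leaves it has length outside $I$. As $t\notin I$, the zone is $I$-complete.

To prove maximality, let $0<r\prec\rho$ and $r\notin I$. We claim that $z+r$ is normal. It is non-singular by (a). Suppose that a detour $[x,y]$ is split at $z+r$. By Lemma \ref{modules}(1) there is a positive $r'\notin I$ with $r'\prec r$. The interval $[z-r',z+r']$ is not tight, while $[x,z+r]$ is tight. Hence $x>z-r'$. Lemma \ref{detours}(2) now gives $y-x\preceq r$, so $[x,y]\subset[z-\rho,z+\rho]$. But $z-x<r'\prec r<y-z$, contrary to \eqref{eq:straddle}. This proves the claim, and $z-r$ is normal by symmetry. By Lemma \ref{modules}(1), every convex set strictly larger than $H$ contains one of these normal points.

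(3) For $0<r\le\rho$ put
\[
g(r)=\min\{\|c(z-r)-c(y)\|/r: z\le y\le z+\rho\}.
\]
By \eqref{eq:straddle}, $g(r)\prec1$ exactly when $z-r$ is the left endpoint of a detour in $[z-\rho,z+\rho]$. This fails for $r\in I$. On the other hand, by (b), for each positive $r\notin I$ with $r\le\rho$ there is a positive $r'\notin I$ with $r'\le r$ and $g(r')\prec1$.

By the monotonicity theorem, $g$ is monotone on some $[r_1,r_2]\subset(0,\rho]$ with $r_1\in I$ and $r_2\notin I$. By the previous paragraph it is nonincreasing there, and $g(r)\prec1$ for all $r\in[r_1,r_2]\setminus I$.

Choose $r_3\notin I$ with $r_3\prec r_2$ and put $\eta_0=v(r_3)$. Given $\eta$, take $r>0$ with $v(r)=\eta$. Then $g(r)\prec 1$, so there is a detour $[z-r,y]$ split at $z$, with $y-z\asymp r$. It contains $H$ and parameterizes an $\eta$-bubble. Its generic point $z-r/2$ is normal by the claim above, so this bubble is not a snake.
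\end{proof}

\subsection{Loops and snakes}

If $J$ is a loop and $z\in G(J)$, then $z$ is non-singular and $J$ is split at $z$. Thus $G(J)$ consists of abnormal points. Together with Proposition \ref{existence} and Lemma \ref{hairpin}, this shows that the set of abnormal points is the union of all cores other than cusps.

\begin{Lem}\label{snake}
Let $A\ne E$ be a maximal convex set of abnormal points which is not a hairpin. Then $c(A)=G(Y)$ for a snake $Y\subset X$. The cores of $Y$ are the cores of $X$ contained in $c(A)$.
\end{Lem}
\begin{proof}
Since $A\ne E$, we have $A\subset(e,e+L)\subset E$ for some $e$. By Lemma \ref{hairpin}(2), $A$ meets no hairpin. For each of the finitely many break points $w\in A$, let $U_w$ be the union of the sets $G(J)$ over all loops $J$ with $w\in G(J)$. By Corollary \ref{criterion}, $A$ is the union of the sets $U_w$.

If $J$ is a loop, then $G(J)$ contains no detour. Consequently, two loops $J$ and $J'$ with $G(J)\cap G(J')\ne\emptyset$ satisfy $|J|\asymp|J'|$.

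\emph{Step 1: the sets $U_w$.} Fix a loop $J_0$ with $w\in G(J_0)$ and put $b=|J_0|$. Any other loop $J=[x,y]$ with $w\in G(J)$ has length $\asymp b$. One of its endpoints is within $2b$ of $w$, as otherwise $J_0\subset G(J)$. Since $J$ is a detour, both $c(x)$ and $c(y)$ are within $3b$ of $c(w)$.

The endpoints of all these loops lie in $[w-2L,w+2L]$, which contains finitely many break points. Two endpoints lying between the same consecutive break points differ by at most $6b$. Each endpoint belongs to $w+b\cO$. Therefore the real numbers
\[
\alpha_-=\inf\st\bigl((x-w)/b\bigr),\qquad \alpha_+=\sup\st\bigl((y-w)/b\bigr),
\]
taken over these loops, are finite. We have $\alpha_-<0<\alpha_+$ and $U_w=G[w+\alpha_-b,\,w+\alpha_+b]$.

\emph{Step 2: the set $A$.} If $G(J)$ meets $G(J')$ and $|J|\asymp|J'|$, then $G(J)\cup G(J')=G(J\cup J')$. Merging the sets $U_w$ which meet, we write $A$ as a finite disjoint union of sets of the form $G[x,y]$.

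Suppose that there are at least two of them, and let $G[x,y]<G[x',y']$ be consecutive ones. By symmetry, assume $y'-x'\preceq y-x$. If $x'\le y-\epsilon(y-x)$ for a real $\epsilon>0$, then $G[x',y']$ contains a point below $y-\epsilon(y-x)/2$, which is impossible. So $x'$ lies strictly between the two sets, contrary to the convexity of $A$. Hence $A=G[x,y]$ for some $x<y$.

\emph{Step 3: the snake.} Move $x$ and $y$ inwards by amounts $\prec y-x$, so that $[x,y]\subset(e,e+L)$ and all break points of $[x,y]$ lie in $A$. Then $[x,y]$ parameterizes a non-singular triangle $Y$ with $G(Y)=c(A)$.

If $J$ is a loop with $G(J)\subset A$, then $J\cap[x,y]$ is a loop with the same set of generic points, by Lemma \ref{detours}(1). Thus every core in $A$ is a core of $Y$, and all generic arcs of $Y$ are abnormal in $Y$.

Now let $z\in(x,y)\setminus A$, say $z-x\prec y-x$. A detour in $[x,y]$ split at $z$ would have length $\prec y-x$, by Lemma \ref{detours}(2). It would miss $A$ and so contain no break point, which is impossible. Hence $z$ is normal in $Y$. So $Y$ is a snake, and all its cores lie in $c(A)$.
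\end{proof}

\section{Cores and pancake decompositions}\label{sec:pancakes}

Let $\tau(X)$ be the least cardinality of a set of arcs meeting every core of $X$. By Corollary \ref{criterion}, a finite set meets every core if, and only if, it cuts all edges into tight intervals. In particular, $\tau(X)$ is finite. A pancake may contain cores, because its link may have cycles. The next statement accounts for them.

\begin{Prop}\label{count}
Let $X$ be a surface germ with connected link which is not a normally embedded horn. Then $\tau(X)\le p(X)-\chi(X)$. Equality holds if $X$ is a triangle or a horn.
\end{Prop}
\begin{proof}
Suppose that $X$ is a triangle or a horn. Then all pancakes are triangles, so pancake decompositions are the same as subdivisions of the only edge into tight intervals. A set of $k$ interior points cuts a segment into $k+1$ pieces and a circle into $k$ pieces. Hence $p(X)=\tau(X)+\chi(X)$.

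Otherwise no edge of $V(X)$ is circular. Let $P_1,\dots,P_p$ be a pancake decomposition with $p=p(X)$, and let $b_i$ be the first Betti number of the link of $P_i$. Let $W$ be the finite set of arcs $\gamma$ which belong to $m_\gamma\ge2$ pancakes. Then
\[
\chi(X)=\sum_{i=1}^p(1-b_i)-\sum_{\gamma\in W}(m_\gamma-1),
\]
and therefore
\begin{equation}\label{eq:euler}
|W|+\sum_i b_i\le p-\chi(X).
\end{equation}
The set $W$ cuts the edges into \emph{cells}. Each cell lies in exactly one $V(P_i)$, and each $V(P_i)$ is a connected graph made of cells.

Let $[e,e']$ parameterize a cell of $V(P_i)$ which is not tight, and let $[x,y]$ be any detour in it. As $P_i$ is normally embedded, a shortest path from $c(x)$ to $c(y)$ in $V(P_i)$ has length $\prec y-x$. It cannot follow $c$ from $x$ to $y$. So it runs from $c(x)$ back to $c(e)$, then through other cells (possibly none) to $c(e')$, and then back to $c(y)$.

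This has two consequences. First, $(x-e)+(e'-y)\prec y-x$, so the midpoint of $[e,e']$ is interior to every detour in $[e,e']$. Thus both halves of the cell are tight. Second, the endpoints of the cell coincide or are joined by strictly shorter cells of $V(P_i)$. By the usual exchange argument, the cell does not belong to a spanning tree of $V(P_i)$ of least total length.

Hence at most $b_i$ cells of $V(P_i)$ are not tight. The midpoints of all such cells, together with $W$, cut the edges into tight intervals. Now \eqref{eq:euler} completes the proof.
\end{proof}

\begin{remark}\label{horn}
In a normally embedded horn, every interval of length $L/2$ is tight. So the detour $[z-L/2,z+L/2]$ is split at $z$ for every $z$, and the horn is a circular snake. It has $p-\chi=1$.
\end{remark}

\section{Main Theorem}\label{sec:main}

We begin with the constructions which show that the main theorem is sharp. Let $\Lambda\subset K^n$ be a closed definable curve in the ball $\{|q|\le t/2\}$. The map $q\mapsto(\sqrt{t^2-|q|^2},\,q)$ is bi-Lipschitz on this ball, and sends $\Lambda$ onto the Valette link of a surface germ $X_\Lambda\subset\R^{n+1}$. It changes distances and lengths by bounded factors. So detours, cores and their modules can be computed on $\Lambda$.

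\begin{Lem}\label{realization}
Let $I\ne0$ be an admissible module with $t\notin I$. Then some triangle in $\R^3$ has a hairpin with module $I$.
\end{Lem}
\begin{proof}
Let $\phi$ be as in \eqref{eq:admissible}. For $0\le s\le t/4$ put
\[
w(s)=\sup\{\min(s,\phi(u))/u: u\in K,\ u\ge1\}.
\]
This function is definable, nondecreasing and $1$-Lipschitz, and $0<w(s)\le s$ for $s>0$. If $s\in I$, then $s\le\phi(N)$ for some $N$, so $w(s)\ge s/N$. If $s\notin I$, then for every $N\in\N$, considering $u\le N$ and $u\ge N$ separately, we get $w(s)\le\max(\phi(N),s/N)=s/N$. So $w(s)\prec s$ in this case.

Let $\Lambda=\{(s,\pm w(s)):0\le s\le t/4\}$. Its two branches are tight, and the length from the origin to $(s,\pm w(s))$ is $s+w(s)\asymp s$. Take two points on opposite branches, with first coordinates $s\ge s'$. The path between them has length $\asymp s$. Their distance is at least $w(s)$, and equals $2w(s)$ if $s=s'$. So the part of $\Lambda$ over $[0,s]$ is tight exactly when $s\in I$, as required.
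\end{proof}

The second construction starts from a finite simple graph $D$ whose vertices are partitioned into classes. Take orthonormal vectors $\mathbf e_q$ and $\mathbf e_Q$, one for each vertex $q$ and one for each class $Q$. Send each vertex $q\in Q$ to
\[
t^2\mathbf e_Q+t^3\mathbf e_q,
\]
and extend linearly over the edges of $D$. This embeds $D$ as a polygonal curve $\Lambda$, and $X_D=X_\Lambda$ is semialgebraic. We call the images of the edges of $D$ the \emph{sides}. Adjacent sides meet at angles infinitely close to $\pi/3$ or $\pi/2$, so $X_D$ has no cusps. Disjoint sides are at distance $\succeq t^3$.

\begin{Lem}\label{polygon}
Let $P$ be a connected subgraph of $D$. Suppose that the vertices of $P$ in any one class span a connected or empty subgraph of $P$, and that no two edges of $P$ join the same pair of distinct classes. Then the subgerm of $X_D$ corresponding to $P$ is normally embedded.
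\end{Lem}
\begin{proof}
It is enough to consider two points on disjoint sides. Let $\delta$ be the distance between their projections to the span of the vectors $\mathbf e_Q$. The distance between the points is $\asymp\delta+t^3$. The projection of $P$ is a fixed real connected polygonal graph scaled by $t^2$, so it contains a path of length $\preceq\delta$ between the two projections. By the hypotheses, this path lifts to a path of length $\preceq\delta+t^3$ between the given points.
\end{proof}

Let $a(X)$ be the number of maximal abnormal zones of $X$, and $s(X)$ the number of its cusps.

\begin{Lem}\label{extremal}
Let $D_0$ be a finite connected graph other than a point, and let $p\in\N$. There is a semialgebraic surface germ $X$ with link homeomorphic to $D_0$ such that $p(X)\le p$ and $a(X)\ge p-\chi(X)$.
\end{Lem}
\begin{proof}
We may assume that $D_0$ has no vertices of degree two, except for a single vertex when $D_0$ is a circle. Let $b$ be its first Betti number, and let $D$ be a sufficiently fine subdivision of $D_0$. We take $X=X_D$, where the classes not specified below are singletons.

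To \emph{insert a hairpin} in an edge of $D_0$, take four consecutive vertices $q_0,q_1,q_2,q_3$ of $D$ inside it and form the classes $\{q_0,q_3\}$ and $\{q_1,q_2\}$. Different insertions are made far from each other and from the ends of the edge. The paths $q_0q_1$ and $q_1q_2q_3$ are tight. The side $q_1q_2$ has length $\asymp t^3$, and corresponding points of the sides $q_1q_0$ and $q_2q_3$ are at distance $\asymp t^3$. So $q_1$ lies in a hairpin with module $t^3\cO$, which is a maximal abnormal zone by Lemma \ref{hairpin}.

If $b=0$, insert $p-1$ hairpins in one edge.

If $b>0$, choose a spanning tree of $D_0$, and put all vertices of $D$ on this tree in one class. Each of the $b$ remaining edges of $D_0$ becomes a detour. By Corollary \ref{criterion} it contains a core, hence a maximal abnormal zone. If $p=1$, this gives $b$ zones. If $p\ge2$, insert $p$ hairpins in one of these $b$ edges, which gives at least $b-1+p$ zones.

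In all cases $a(X)\ge p-1+b=p-\chi(X)$. Cutting $D$ at the vertex $q_1$ of each insertion gives $p$ connected subgraphs, and each of them satisfies the hypotheses of Lemma \ref{polygon}.
\end{proof}

\begin{Teo}\label{main}
Let $\cR$ be any o-minimal expansion of the real field.

\emph{(1)} For every definable surface germ $X$, the Valette link $V(X)$ is the disjoint union of finitely many Lipschitz singular arcs, maximal normal zones and maximal abnormal zones. The normal zones are normally embedded. Each maximal abnormal zone has exactly one of the following types:
\begin{enumerate}
\item[(I)] a component of $V(X)$ which is the Valette link of a circular snake;
\item[(II)] the set of generic arcs of a snake $Y\subset X$;
\item[(III)] a hairpin with a principal module $I$;
\item[(IV)] a hairpin with a non-principal module $I$.
\end{enumerate}
Zones of types \emph{(I)--(III)} are closed perfect, while zones of type \emph{(IV)} have no order. Zones of types \emph{(III)} and \emph{(IV)} are normally embedded and $I$-complete, and lie in non-snake $\eta$-bubbles for all sufficiently large $\eta\in\Gamma\setminus v(I)$.

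\emph{(2)} A module $I$ is the module of a hairpin of some definable surface germ if, and only if, $I$ is admissible, $I\ne0$ and $t\notin I$. Zones of type \emph{(IV)} exist if, and only if, $\cR$ is not polynomially bounded.

\emph{(3)} Every definable surface germ $X$ satisfies
\[
a(X)+s(X)\le p(X)-\chi(X).
\]
For every nonempty finite graph without isolated vertices, and every integer $p$ not less than its number of components, there is a semialgebraic germ $X$ with this link such that $p(X)=p$ and $a(X)=p-\chi(X)$.
\end{Teo}

\begin{proof}
(1) Each maximal abnormal zone contains a core. By Corollary \ref{criterion}, these zones and the cusps contain images of break points, so there are finitely many of them. Their complement in each edge is a finite union of images of convex sets. Hence there are finitely many maximal normal zones. An interval of normal points contains no core, so it is tight.

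Let $A\subset E$ be a maximal convex set of abnormal points. If $A=E$, then the edge is circular and $c(A)$ has type (I). If $A$ is a hairpin, then $c(A)$ has type (III) or (IV). Otherwise $c(A)$ has type (II) by Lemma \ref{snake}.

Only zones of type (I) fill a component of $V(X)$. A set $z+I$ is invariant under the dilation with center $z$ and ratio two, while $G[x,y]$ is not. So the types exclude each other.

In types (I), (II) and (III) the set $A$ has the form $L\cO$, $G[x,y]$ and $z+b\cO$, respectively. Since lengths are comparable to diameters, these are closed perfect zones of orders $v(L)$, $v(y-x)$ and $v(b)$. In a hairpin the tangency orders of pairs of arcs form the set $v(I)$. So a zone of type (IV) has no order, by Lemma \ref{modules}(2). The other assertions are in Lemma \ref{hairpin}.

(2) The first assertion follows from Lemmas \ref{hairpin}(1) and \ref{realization}. The second then follows from Lemma \ref{modules}(3), since the non-principal module constructed in its proof does not contain $t$.

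(3) Both sides are additive over the components of the link, and isolated points contribute zero. So let the link be connected. For a normally embedded horn, use Remark \ref{horn}. Otherwise $X$ has $a(X)+s(X)$ pairwise disjoint cores, so $a(X)+s(X)\le\tau(X)$, and Proposition \ref{count} applies.

For the germ of Lemma \ref{extremal} this inequality forces $p(X)=p$ and $a(X)=p-\chi(X)$. For a disconnected graph, distribute $p$ among its components and place the resulting germs in orthogonal subspaces.
\end{proof}

When $\cR$ is polynomially bounded, items (1) and (2) give the main theorem of \cite{GS}. Here is an explicit germ for which the conclusion of that theorem fails.

\begin{Exam}\label{explicit}
With $t=\sqrt{x^2+y^2+z^2}$, let $X\subset\R^3$ be the closure of the germ
\[
x>0,\qquad 0<y\le t/4,\qquad |z|=w(y):=y\,\frac{\log(t/y)}{\log(1/t)}.
\]
This is a triangle definable in $\R_{\exp}$. Let $I$ be the module of germs bounded by $t^{1+\epsilon}$ for some real $\epsilon>0$. The function $w$ is increasing in $y$. For $y\in I$ we have $y\preceq w(y)\in I$, and for $y\notin I$ we have $w(y)\prec y$. As in Lemma \ref{realization}, the $x$-axis lies in a hairpin with module $I$. This maximal abnormal zone consists of the arcs on which $y\le t^{1+\epsilon}$ for some real $\epsilon>0$. It has type (IV). It is not closed even if tangency is measured by real exponents only.
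\end{Exam}

\begin{Cor}\label{formula}
Let $h(X)$ be the number of hairpins of $X$. Let $Y_1,\dots,Y_k$ be the circular snakes, and the snakes given by Lemma \ref{snake}, corresponding to its other maximal abnormal zones. Then
\[
p(X)\ge\chi(X)+s(X)+h(X)+\sum_{j=1}^k\bigl(p(Y_j)-\chi(Y_j)\bigr).
\]
Equality holds if the link of $X$ has no branch points, in particular for all H\"older triangles and all isolated singularities.
\end{Cor}
\begin{proof}
As before, we may assume that the link is connected and that $X$ is not a normally embedded horn. Every core is a cusp or lies in a unique maximal abnormal zone, so $\tau(X)$ can be computed zone by zone. Each cusp contributes one. So does each hairpin, since its intervals are tight and thus it contains no other core. The zone of $Y_j$ contributes $\tau(Y_j)$, by Lemma \ref{snake} when $Y_j$ is a snake and trivially otherwise. Now apply Proposition \ref{count} to $X$ and to each $Y_j$.
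\end{proof}

In the polynomially bounded case, the numbers $p(Y_j)$ are computed by the algorithms of \cite{MSS}. The condition on branch points cannot be dropped.

\begin{Exam}\label{chromatic}
Let $M$ be a simple graph with $m\ge3$ vertices, and let $D$ be a finely subdivided star with $m$ legs. For each edge $ij$ of $M$, form a class from one vertex of the $i$-th leg and one of the $j$-th leg. Choose all these vertices far from each other and from the center. Each leg is tight, so $X_D$ has no abnormal arcs and no cusps.

By Lemma \ref{polygon}, the legs indexed by an independent set of $M$ form a pancake. Conversely, a pancake containing the tips of two legs contains both legs. They cannot be adjacent in $M$, since otherwise two of their points would have outer distance $\asymp t^3$ and inner distance $\asymp t^2$. Hence $p(X_D)$ is the chromatic number of $M$. It is not determined by the link, the cusps and the abnormal zones.
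\end{Exam}

\section{Two special classes of surface germs}\label{sec:special}

In this section we make item (2) of Theorem \ref{main} explicit for the standard exponential structures, and bound the number of zones of an algebraic surface by its degree.

\subsection{Exponential structures}

\begin{Def}
Assume that $\exp$ is definable. A \emph{tower} is a function
\[
\Phi(u)=a_0\exp\bigl(a_1\exp(\cdots\exp(a_ku^{\pm1})\cdots)\bigr),
\]
where $k\ge0$ and $a_0,\dots,a_k$ are nonzero elements of $K$. For $k=0$ this means $a_0u^{\pm1}$.
\end{Def}

The module in Example \ref{explicit} is generated by the values on $\N$ of the tower $t\exp(u^{-1}\log t)$. The next proof iterates logarithmic derivatives, as in Rosenlicht's work on Hardy fields \cite{R}. A related normal form for cuts of a different kind is due to Freni \cite{F}.

\begin{Prop}\label{towers}
Suppose that $\cR$ defines $\exp$ and is a reduct of $\R_{\mathrm{an},\exp}$. Then the module of every hairpin is generated by the values $\Phi(N)$, $N\in\N$, of a tower $\Phi$.
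\end{Prop}
\begin{proof}
Here ``eventually'' means ``for all sufficiently large finite $u\in K$''. A definable function is eventually differentiable and monotone, so it is eventually finite or eventually infinite. Call an eventually nonzero definable function $f$ \emph{slow} if $f'/f$ is eventually finite, and \emph{fast} otherwise. By the mean value theorem for $\log|f|$, the function $f$ is slow exactly when $v(f(u))$ is eventually constant.

Let $\phi$ define the module as in \eqref{eq:admissible}. A nonzero module has no largest element, so $\psi=\log\phi$ is eventually strictly increasing. Put $f_0=\psi'$, and $f_{k+1}=f_k'/f_k$ as long as $f_k$ is fast.

\emph{Step 1: some $f_k$ is slow.} This can be tested on real values of $u$, so we may take $\cR=\R_{\mathrm{an},\exp}$ in this step. Suppose that all $f_k$ are fast. For $k\ge1$, the function $1/f_k$ is eventually infinitesimal. So is its derivative $-f_{k+1}/f_k$, by monotonicity and the mean value theorem. Thus $f_{k+1}\prec f_k$ eventually. It follows that every nontrivial finite product $M=\prod f_k^{n_k}$ with integer exponents is fast, because $M'/M=\sum n_kf_{k+1}$.

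Take $\omega$ in an elementary extension of $K$, above $\cO$ and below all positive infinite elements of $K$. By \cite[Section 4]{DMM}, definable functions are piecewise given by terms in restricted analytic functions, $\exp$ and $\log$. So $\psi$ eventually equals such a term with parameters in $K$. Let $K'$ be the $\R_{\mathrm{an}}$-definable closure of $K$, $\omega$ and the values at $\omega$ of its finitely many subterms. By the chain rule, all $f_k(\omega)$ lie in $K'$.

The valuation inequality \cite[Section 5]{D} says that adjoining $m$ elements to a model of the theory of $\R_{\mathrm{an}}$ enlarges its value group by rational rank at most $m$. Hence $M(\omega)\asymp b$ for some nontrivial product $M$ and some $b\in K$. Then, for a real $C$, the inequalities $|b|/C\le|M(u)|\le C|b|$ hold at $\omega$, and so they hold eventually. Thus $M$ is slow, a contradiction.

\emph{Step 2.} Write $f\approx g$ if $f$ and $g$ are eventually strictly monotone in the same direction, and the sequences $f(N)$ and $g(N)$ approach the same cut of $K$. We claim that, for any eventually strictly monotone definable $\psi$ whose sequence $f_0,f_1,\dots$ ends with a slow $f_k$, we have $\psi\approx a+\Psi$ for some $a\in K$ and some tower $\Psi$. We use induction on $k$. We may assume $\psi'>0$, and we fix a large real $u_0$.

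Let $k=0$ and put $b=\psi'(u_0)$. The real numbers $\st((\psi(N)-\psi(u_0))/b)$ increase strictly for large $N$. If they are unbounded, then $\psi\approx\psi(u_0)+bu$. If they tend to $\theta\in\R$, then $\psi\approx\psi(u_0)+\theta b-b/u$.

Let $k>0$. By Lemma \ref{overspill}, either $\psi''\ge\psi'$ or $\psi''\le-\psi'$ on some $[u_0,u_1]$ with $u_1$ infinite. For large $N$ we obtain, respectively,
\[
\psi'(N-1)\le\psi(N)-\psi(u_0)\le\psi'(N)
\]
or
\[
\psi'(N+1)\le\psi(u_1)-\psi(N)\le\psi'(N).
\]
The lower bounds follow from the mean value theorem, and the upper bounds from the monotonicity of $\psi'\mp\psi$. Hence $\psi\approx a\pm\psi'$ for some $a\in K$. The derivative of $\log\psi'$ is $f_1$, so $\log\psi'\approx a'+\Psi$ by induction. Thus $\psi\approx a\pm e^{a'}\exp\Psi$, which proves the claim.

For $\psi=\log\phi$ the claim gives $\phi\approx e^a\exp\Psi$, and this is the required tower.
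\end{proof}

\subsection{Algebraic surfaces}

\begin{Prop}\label{degree}
Let $X\subset\R^3$ be a germ of a real algebraic surface $\{F=0\}$ of degree $d$. Then $a(X)+s(X)\le2d^2$. For every even $d$ there is such a germ with at least $d(d-2)$ hairpins.
\end{Prop}
\begin{proof}
Choose $a(X)+s(X)$ disjoint cores, and let $C$ be one of them. Consider the real linear forms $\ell$ such that $\ell\circ c$ is monotone on some interval containing $C$ in its interior. If three of them were independent, then every subinterval of the intersection of their intervals would have diameter comparable to its chord. This intersection would be tight, contrary to Corollary \ref{criterion}. So these forms lie in a plane. We take $\ell$ outside the planes given by the chosen cores.

We may assume that $F$ is squarefree. We also discard the complex irreducible factors on whose zero sets $Q=x^2+y^2+z^2$ is constant, since they do not meet small spheres. Put $\Delta=\det(\nabla F,\nabla Q,\nabla\ell)$. On each component of the complex surface $\{F=0\}$, the vector $\nabla F\times\nabla Q$ is not identically zero. So, for generic $\ell$, the set $\{F=\Delta=0\}$ is empty or a complex curve of degree at most $d^2$. By B\'ezout's theorem it has at most $2d^2$ points on each small sphere.

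Along an interval of $V(X)$ whose interior avoids these points, $\ell$ has no critical point and is monotone. Hence each chosen core contains one of them. This proves the bound.

Now let $d=2k$. The Chebyshev polynomial $C_k$ of degree $k$ has $k-1$ nondegenerate real critical points, with critical values $\pm1$. With $r^2=x^2+y^2$, the equation
\[
r^{2k}C_k(z/r^2)=2\operatorname{Re}(x+iy)^{2k}
\]
is polynomial of degree $d$. Its solutions are the points $(re^{i\theta},r^2w)$ with $(\theta,w)$ on the compact curve $C_k(w)=2\cos2k\theta$. On the sphere of radius $t$ we have $r^2+r^4w^2=t^2$, so $r=t+O(t^3)$ and $\partial r/\partial w=O(t^3)$. Hence the Valette link is bi-Lipschitz equivalent to the curve formed by the points $(te^{i\theta},t^2w)$.

This curve has $4k(k-1)=d(d-2)$ points $(\theta_0,w_0)$ with $C_k'(w_0)=0$, and $\cos2k\theta_0=\pm1/2$ at each of them. Near such a point there is a local parameter $\sigma$ with $\sin(\theta-\theta_0)=\pm\sigma^2$ and $dw/d\sigma\ne0$. So the link is locally bi-Lipschitz equivalent to the parabola $(t\sigma^2,t^2\sigma)$. Both halves of this parabola are tight, and its part $|\sigma|\le\sigma_0$ is tight exactly when $\sigma_0\preceq t$. Thus each of the $d(d-2)$ points lies in its own hairpin, with module $t^3\cO$.
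\end{proof}

\end{document}
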